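\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Real}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\Sk}{\mathscr S}
\newcommand{\RY}{\mathscr S^{\mathrm{RY}}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Gr}{Gr}

\title{Degenerations of skein algebras by inverting one diagram}
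\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bloomquist, Karuo and L\^e showed that a pants decomposition degenerates the
Kauffman bracket and Roger--Yang skein algebras of a surface to monomial
subalgebras of quantum tori. We give a short proof of their theorem, over any
commutative domain, which uses no quantum traces and no stated skein algebras.
In the graded algebra, certain diagrams built from seams of the pairs of pants
multiply like monomials, and a power of one of them carries any other diagram
into their span. Division by this power is the embedding into the quantum
torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{What is proved in this paper?}
A pants decomposition filters the skein algebra of a surface by intersection
number. The main theorem of Bloomquist, Karuo and L\^e
\cite[Theorem 9.1]{BKL} embeds the associated graded algebra into a quantum
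torus and determines the leading term of a product of two diagrams. We reprove
that theorem, and its consequences \cite[Theorems 1 and 2]{BKL}, by an
elementary argument. The only result about skein algebras that we import is
that simple diagrams form a basis.

Throughout, $\Sigma=\Sigma_{g,m}$ is the compact connected oriented surface of
genus $g$ with $m$ boundary circles, and
\[ r=3g-3+m\ge 1. \]
The ground ring $\cR$ is a commutative domain with an invertible element
$q^{1/2}$.

\subsection{The Kauffman bracket skein algebra}
For a closed surface the statement is as follows. Quantum tori $\T(J;\cR)$ and
their monomial subalgebras $\T(J,\Lambda;\cR)$ are recalled in
Section~\ref{sec.alg}.

\begin{thm}[Part of Theorem \ref{thm.main}]\label{thm.1}
Let $\Sk$ be the Kauffman bracket skein algebra over $\cR$ of the closed
surface of genus $g\ge2$.

(a) For a suitable algebra $\N$-filtration of $\Sk$, the graded algebra embeds
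into a quantum torus $\T(J;\cR)$ of rank $2r$.

(b) For a suitable algebra $(\N\times\Z)$-filtration of $\Sk$, the graded
algebra is a monomial subalgebra $\T(J,\Lambda;\cR)$.
\end{thm}

Here $J$ is the standard symplectic matrix. A linear change of variables turns
it into the matrix that \cite{BKL} attaches to a dual graph of the pants
decomposition, and turns $\Lambda$ into the monoid of modified Dehn--Thurston
coordinates used there. See Appendix~\ref{sec.app}.

\subsection{The Roger--Yang skein algebra}
The algebra $\RY$ of Roger and Yang \cite{RY} also contains arcs which end on
the boundary circles, and one invertible central variable $v$ for each circle.

\begin{thm}[See Theorem \ref{thm.RY}]\label{thm.2}
Let $\cR'$ be the ring of Laurent polynomials over $\cR$ in the $v^{1/2}$.

(a) For a suitable algebra $\N$-filtration of $\RY$, the graded algebra embeds
into $\T(J;\cR')$.

(b) $\RY$ is an orderly finitely generated domain. It is Noetherian if
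$\cR$ is.

(c) For a suitable algebra $(\N\times\Z)$-filtration of $\RY$, the graded
algebra is a subalgebra of $\T(J;\cR')$ spanned by monomials.

(d) $\RY$ has Gelfand--Kirillov dimension $6g-6+3m$ over $\cR$.
\end{thm}

Our proof works for every pants decomposition, and one factor $\Z$ suffices in
(c). It also covers $\Sigma_{0,4}$, for which \cite{BKL} sketches a separate
argument.

\subsection{The method, and earlier work}
The proof in \cite{BKL} introduces stated skein algebras with marked circles,
cuts them along ideal triangulations, and constructs $X$-type quantum traces
to show that they are domains. This integrality is used to construct $A$-type
quantum traces. These are computed on three kinds of pairs of pants and then
glued. The quantum traces have independent interest, and we do not reprove
their existence. We show that the main theorem does not need them.

We work in the graded algebra of the whole surface and take three steps.
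\begin{enumerate}
\item A class of diagrams, which we call plain, multiply like the monomials of
a quantum torus (Proposition~\ref{prop.plain}).
\item There is a plain diagram $z$ such that, for every simple diagram
$\alpha$, some $z^N\alpha$ is an explicit sum of plain diagrams
(Proposition~\ref{prop.clear}). This comes from three identities, each
obtained by applying one skein relation once.
\item The rule $\alpha\mapsto z^{-N}(z^N\alpha)$ is then an algebra
homomorphism into the torus, for formal reasons (Lemma~\ref{lem.extend}).
\end{enumerate}
Step (3) does not require knowing that $z$ is a non-zero-divisor. Integrality
is obtained at the end, from leading terms.

Several ingredients are borrowed. For curves satisfying the triangle
inequalities, step (1) goes back to Przytycki and Sikora \cite{PS}; see also
\cite{FKL}. The calculation in an annulus and the proof of Noetherianity are
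adapted from \cite{PS}, and orderly generation by triangulation coordinates
goes back to \cite{AF}. Clearing denominators is Muller's method for marked
surfaces \cite{Mu}, developed in \cite{LY}, where the extension step assumes
integrality. We measure twists symmetrically, as Luo and Stong \cite{LS} and
D.~Thurston \cite{Th} do. The standard symplectic torus appears in \cite{FG}
for genus one and, localized, in \cite{DS}. From \cite{BKL} we take the idea
of correcting twist coordinates to match leading terms, and the use of the
reflection to fix powers of $q$. Our map is theirs in other coordinates; what
is new is its construction.

\subsection{Organization of the paper}
Section~\ref{sec.alg} contains the algebraic lemma. Section~\ref{sec.skein}
recalls the skein algebras and proves that they are Noetherian.
Section~\ref{sec.DT} sets up coordinates. Section~\ref{sec.calc} carries out
steps (1) and (2), and Section~\ref{sec.main} proves the theorems.
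Appendix~\ref{sec.app} translates them into the notation of \cite{BKL}.

\section{Notation and algebraic preliminaries}\label{sec.alg}

This section fixes conventions and proves the extension lemma.

\subsection{Conventions and quantum tori}
Put $\N=\{0,1,\dots\}$ and $\Z_q=\Z[q^{\pm1/2}]$. The symbol $q^*$ stands for
an integer power of $q^{1/2}$, which may change at each occurrence, and
$a\doteq b$ means $a=q^*b$. For a vector $n$, let $|n|$ be the sum of its
entries. The groups $\Z^h$ are ordered lexicographically. An algebra is
\textbf{orderly finitely generated} if it is spanned by the monomials
$y_1^{k_1}\cdots y_s^{k_s}$, $k_i\in\N$, in some finite list of elements.

An antisymmetric integer matrix $Q$ of size $2r$ defines a form
$\la\ ,\ \ra_Q$ on $\Z^{2r}$. The \textbf{quantum torus} $\T(Q;\cR)$ has basis
$Y^\mu$, $\mu\in\Z^{2r}$, and product
\[ Y^\mu Y^{\mu'}=q^{\frac12\la\mu,\mu'\ra_Q}\,Y^{\mu+\mu'}. \]
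It is a domain. For a submonoid $\Lambda$, the $Y^\mu$ with $\mu\in\Lambda$
span the \textbf{monomial subalgebra} $\T(Q,\Lambda;\cR)$. Over $\Z_q$, the
\textbf{reflection} $\omega$ is the anti-involution that fixes each $Y^\mu$
and inverts $q^{1/2}$. We write $J$ for the matrix of the form
\[ \la (n,t),(n',t')\ra=t\cdot n'-n\cdot t',\qquad n,t,n',t'\in\Z^r. \]

\subsection{Extending a homomorphism}

\begin{lemma}\label{lem.extend}
Let $M$ be a subalgebra of a $\Z_q$-algebra $G$, let
$\iota\colon M\to\mathcal T$ be an algebra homomorphism, and let $z\in M$ be
such that $Z=\iota(z)$ is invertible. Assume that
\begin{enumerate}
\item $M$ is spanned by elements $\gamma$ with $z\gamma\doteq\gamma z$, and
\item for every $a\in G$ there is an $N$ with $z^Na\in M$.
\end{enumerate}
Then $\iota$ extends uniquely to an algebra homomorphism
$\phi\colon G\to\mathcal T$, and $\phi(a)=Z^{-N}\iota(z^Na)$.
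\end{lemma}

\begin{proof}
The formula is forced. It does not change when $N$ increases, so it defines a
linear extension of $\iota$. Let $\gamma$ be as in (1), say
$z^N\gamma=\lambda\gamma z^N$ with $\lambda=q^*$. Then
\[ \phi(\gamma a)=\lambda Z^{-N}\iota(\gamma)\,\iota(z^Na)
   =\iota(\gamma)Z^{-N}\iota(z^Na)=\iota(\gamma)\phi(a). \]
So $\phi$ is left $M$-linear, and
$Z^N\phi(ab)=\phi(z^Nab)=\iota(z^Na)\phi(b)=Z^N\phi(a)\phi(b)$.
\end{proof}

\section{The skein algebras}\label{sec.skein}

We recall the two algebras and their basis, and prove the finiteness
statements.

\subsection{Definitions}
Let $\cM$ be the set of boundary circles of $\Sigma$, called \textbf{marked
circles}. A \textbf{tangle} is a compact framed $1$-manifold properly embedded
in $\Sigma\times(-1,1)$. Its framing is vertical at the ends, and ends over the
same marked circle have distinct heights. Tangles are taken up to isotopy, and
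are multiplied by stacking the first above the second. The algebra $\RY$ is
spanned by tangles over $\cR[v^{\pm1}:v\in\cM]$, subject to these relations.
\begin{itemize}
\item[(A)] A crossing equals $q$ times the smoothing in which the upper strand
turns left, plus $q^{-1}$ times the other smoothing.
\item[(B)] A trivial loop equals $-q^2-q^{-2}$.
\item[(C)] If two ends of $T$ over $v\in\cM$ have consecutive heights, then
$vT=q^{1/2}T'+q^{-1/2}T''$. Here $T'$ and $T''$ are obtained by joining the
two ends along one or the other side of the circle $v$, the upper strand
turning left in $T'$.
\item[(D)] A loop parallel to a marked circle equals $q+q^{-1}$.
\end{itemize}
Setting every $v$ equal to $1$ gives the $\cR$-algebra $\Sk=\Sk(\Sigma;\cR)$
of \cite{BKL}. For $m=0$ both algebras are the Kauffman bracket skein algebra.
Over $\Z_q$, reversing heights and inverting $q^{1/2}$ defines an
anti-involution $\omega$ of $\Sk$.

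\subsection{The basis}
A diagram is \textbf{simple} if it has no crossing, no trivial or
boundary-parallel loop, and at most one end on each marked circle. Let $B$ be
the set of isotopy classes of simple diagrams. Each is fixed by $\omega$.

\begin{theorem}[Roger--Yang {\cite[\S2.1]{RY}}]
The set $B$ is a basis of $\RY$ over $\cR[v^{\pm1}]$, and of $\Sk$ over $\cR$.
\end{theorem}

Spanning is clear from the relations. Roger and Yang prove independence over
$\mathbb C[v^{\pm1}][[h]]$, with $q=e^{h/4}$. This implies the theorem for
$\cR=\Z_q$, and the other cases follow by change of scalars.

Let $\eps(\alpha)\in(\Z/2)^{\cM}$ record the numbers of ends of $\alpha$ on
the marked circles. The relations preserve $\eps$, so it grades $\Sk$. Put
$\cR'=\cR[v^{\pm1/2}:v\in\cM]$. Multiplying a tangle by $v^{-1/2}$ for each of
its ends on $v$ removes $v$ from relation (C). This identifies $\RY$ with the
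$\cR$-subalgebra of $\Sk(\Sigma;\cR')$ that has the basis
\begin{equation}\label{eq.RYbasis}
v^{j/2}\alpha,\qquad \alpha\in B,\quad j\in\Z^{\cM},\quad
j\equiv\eps(\alpha)\pmod 2.
\end{equation}

\subsection{Finite generation}
The following argument is that of \cite{PS}, with marked circles added.
Lengths are measured in a fixed Riemannian metric on $\Sigma$.

\begin{proposition}\label{prop.noeth}
The $\cR$-algebras $\Sk$ and $\RY$ are orderly finitely generated, and are
Noetherian if $\cR$ is. Moreover, $\Sk$ has an algebra $\N$-filtration in
which the $k$-th term $W_k$ is spanned by simple diagrams of length $O(k)$.
\end{proposition}

\begin{proof}
Choose an interior point $p$ and a family $\Delta$ of loops at $p$ which cuts
$\Sigma$ into triangles and $m$ annuli, each annulus bounded by one loop and
one marked circle. Let $W_k$ be spanned by the diagrams that avoid $p$ and
cross $\Delta$ at most $k$ times. This is an algebra filtration.

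Without increasing the intersection with $\Delta$, we can resolve crossings,
apply (C), delete loops lying inside a region, and remove arcs that turn back
across $\Delta$. What remains consists of corner arcs in the triangles and, in
each annulus, of nested arcs separating $p$ from the marked circle and at most
one radial arc. Such a diagram $\gamma_\bk$ is determined by its vector
$\bk\in\N^\Delta$ of intersection numbers. The possible $\bk$ are those that
satisfy the triangle inequalities and have even sum in each triangle. By
Gordan's lemma they form a finitely generated monoid. The $\gamma_\bk$ with
$|\bk|\le k$ span $W_k$, and each is a multiple of a simple diagram of length
$O(k)$.

Draw $\gamma_\bk$ above $\gamma_\bl$ so that they cross each other only in thin
strips along $\Delta$, which they traverse monotonically. In an annulus, place
the radial arcs side by side inside the nested ones. At each crossing, one of
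the two smoothings turns back across $\Delta$. Of the two ways to join two
radial arcs, one turns back and the other gives a new nested arc. Hence
\[ \gamma_\bk\gamma_\bl\doteq\gamma_{\bk+\bl}\pmod{W_{|\bk|+|\bl|-1}}. \]
So $\Gr^W\Sk$ is generated by finitely many homogeneous elements that commute
up to units. It is spanned by their ordered monomials, and by induction on $k$
the same holds for their lifts in $\Sk$. It is also a quotient of an iterated
skew polynomial ring over $\cR$, so $\Sk$ is Noetherian if $\cR$ is
\cite[Theorems 1.2.9 and 1.6.9]{MR}. The same argument applies to $\RY$ over
$\cR[v^{\pm1}]$, and we append the $v^{\pm1}$ to the list of generators.
\end{proof}

\section{Dehn--Thurston coordinates}\label{sec.DT}

We describe the classical coordinates, normalized so as to respect the mirror
symmetry of a pair of pants.

\subsection{Faces and seams}\label{ss.faces}
Fix a pants decomposition $\cC$ and number its curves $c=1,\dots,r$. Thicken
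them to disjoint annuli $A_c=(\Real/2\Z)\times[0,1]$ with positively oriented
coordinates $(x,y)$. The complementary pairs of pants are the \textbf{faces}.
A boundary circle of a face is either marked or a \textbf{cuff}, that is, a
boundary circle of some $A_c$. A face has \textbf{type $j$} if it has $j$
cuffs.

Label the boundary circles of each face $b_1,b_2,b_3$, cuffs first. Within
that face, let $e_i\in\Z^r$ be the $c$-th unit vector if $b_i\subset A_c$, and
let $e_i=0$ if $b_i$ is marked. In a face of type 2, choose the labels so that
the annulus of $b_1$ does not come after the annulus of $b_2$ in the
numbering.

Identify each face with the hyperbolic pair of pants whose boundary geodesics
have length $2$. Let $a_{ij}=a_{ji}$ be the simple geodesic arc from $b_i$ to
$b_j$ perpendicular to the boundary. The three \textbf{seams} $a_{ij}$,
$i\ne j$, cut the face into two hexagons, which are exchanged by a mirror
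symmetry $\rho$. Let $H$ be the hexagon whose oriented boundary reads
\[ b_1,\ a_{12},\ b_2,\ a_{23},\ b_3,\ a_{13}. \]
We arrange that $x$ is arc length on each cuff and that the seams end at $x=0$
and $x=1$. Thus $\rho$ acts on cuffs by $x\mapsto-x$. The \textbf{return arc}
$a_{ii}$ is $\rho$-invariant and ends at the midpoints of the two hexagon
sides on $b_i$. It crosses the opposite seam once and misses the other two.
For a cuff $b_i$, let $\ell_i$ be a $\rho$-invariant loop parallel to it.

We use the following classical fact \cite[Expos\'es 2 and 4]{FLP}. A system of
disjoint essential arcs in a pair of pants is isotopic, with ends sliding along
the boundary, to a union of parallel copies of the $a_{ij}$. The multiplicities
are determined by the numbers of ends on $b_1,b_2,b_3$, and any three numbers
with even sum occur.

\subsection{Symmetric position}
A strand over $A_c$ is \textbf{monotone} if $y$ increases along it from $0$ to
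$1$. Its \textbf{displacement} is $\int dx\in\Real$. A diagram without
crossings is in \textbf{symmetric position} if it meets each annulus in
monotone strands, and each face in a $\rho$-invariant union of nearby parallel
copies of the $a_{ij}$ and $\ell_i$. For such a diagram, let $n_c$ be the
number of strands in $A_c$, let $t_c$ be their total displacement, and let
$l_c$ be the number of loops parallel to $c$. Then $t_c=0$ if $n_c=0$, and
$l_c=0$ if $n_c>0$. Ends at $x$ and $-x$ cancel modulo $2$, so $t_c$ is an
integer, and
\begin{equation}\label{eq.parity}
t_c\equiv\sum_{\text{cuffs $b$ of }A_c}
\#\{\text{copies of the seam ending at the point $x=1$ of $b$}\}\pmod2.
\end{equation}

\begin{lemma}[Dehn--Thurston]\label{lem.DT}
(a) Every simple diagram $\alpha$ has a symmetric position. Its arcs in the
faces are determined by $(\eps,n)$, and $\alpha$ is determined by
$(\eps,n,t,l)$.

(b) A diagram in symmetric position with at most one end on each marked circle
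is simple. Its vectors $n,t,l$ are isotopy invariants, and $n_c$ is its
geometric intersection number with $c$.

(c) The entries of $n,t,l$ are at most a constant times the length of any
representative, in absolute value.
\end{lemma}

\begin{proof}
(a) Make $\alpha$ meet $\cC$ minimally and apply the classification above.
Disjoint monotone strands in an annulus are determined by their ends and their
total displacement.

(b) Collapse each $A_c$ in the $y$-direction to obtain a hyperbolic surface.
Call the lifts of the curves $c$ and of the marked circles to its universal
cover \emph{walls}. Move all copies of each $a_{ij}$ onto $a_{ij}$; by
symmetry this does not change $t$. Let $\gamma$ be a component that meets
$\cC$. Its lift visits a sequence of walls $\tilde c_i$. It passes from each to
the next along their common perpendicular, and runs along $\tilde c_i$ for a
signed distance $\tau_i$. Each wall, other than the first and last wall of an
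arc, separates the earlier walls from the later ones.

Hence $\gamma$ is neither trivial nor boundary-parallel, and the $\tilde c_i$
are exactly the walls met by the corresponding lift of its geodesic
representative $\gamma^*$. The number $\tau_i$ is the signed distance between
the feet of the perpendiculars from $\tilde c_{i-1}$ and $\tilde c_{i+1}$. So
these data depend only on the homotopy class of $\gamma$. Counting the
crossings with $c$ gives $n_c$, and summing their $\tau_i$ gives $t_c$.

(c) Distances between distinct walls are bounded below. Therefore orthogonal
projection to $\tilde c_i$ maps $\tilde c_{i\pm1}$ into uniformly bounded
neighborhoods of the two feet. Projection does not increase distances. So the
part of $\gamma^*$ between $\tilde c_{i-1}$ and $\tilde c_{i+1}$ has length at
least $\max(K_1,|\tau_i|-K_2)$, for fixed $K_1,K_2>0$. Summing over $i$ bounds
$n$ and $t$. The bound on $l$ is clear.
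\end{proof}

\subsection{The filtration}
Let $F_k\subset\Sk$ be spanned by the $\alpha\in B$ with $|n(\alpha)|\le k$.
The skein relations create no intersections with $\cC$. So any diagram that
meets a system of curves isotopic to $\cC$ in $k$ points lies in $F_k$. In
particular $F$ is an algebra filtration. Put
\[ G=\Gr^F\Sk. \]
We regard $B$ as a basis of $G$ as well.

\section{Calculations in the pairs of pants}\label{sec.calc}

In this section $\cR=\Z_q$ and all identities hold in $G$.

\subsection{Sliding ends along the cuffs}
Let $T$ be a tangle over the union of the faces, now allowed to end over the
cuffs too. Suppose that $T$ is \textbf{matched}: it has the same number $n_c$
of ends over the two cuffs of each $A_c$. A \textbf{filling} of $T$ joins these
ends by disjoint, monotone, vertically framed strands over the annuli. If the
filling has total displacements $t\in\Real^r$, write $[T;t]$ for the class of
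the resulting tangle in $F_{|n|}/F_{|n|-1}$. We use this symbol only for
vectors $t$ that come from a filling.

\begin{lemma}\label{lem.slide}
(a) Up to $\doteq$, the element $[T;t]$ depends only on $T$ and $t$.

(b) Let $T'$ be obtained from $T$ by an isotopy in which the ends over the
cuffs move freely. Let $s_c$ be the total signed distance they travel along the
two cuffs of $A_c$, for the boundary orientation of the faces. Then
$[T;t]\doteq[T';t+s]$.
\end{lemma}

\begin{proof}
(a) Perturb $T$ and the filling to have a generic diagram. At a crossing over
$A_c$, one smoothing keeps the strands monotone and preserves $t$. The other
gives a diagram that meets a circle $y=\text{const}$ in at most $n_c-2$ points,
and so contributes $0$. Thus we may replace the filling by one without
crossings, and its diagram is determined by $T$ and $t$.

(b) Drag the filling along. The boundary orientation is that of increasing $x$
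on the cuff $y=1$ and of decreasing $x$ on the cuff $y=0$. So the displacement
grows by $s$.
\end{proof}

\subsection{Words and relations}
Call the arcs $a_{ij}$ and loops $\ell_i$ of all the faces \textbf{letters}. A
\textbf{word} is a stack of letters, each in its own layer, the first one on
top. Lemma~\ref{lem.slide} has three immediate consequences.
\begin{itemize}
\item $[w;t]\,[w';t']\doteq[ww';t+t']$.
\item Two adjacent letters may be exchanged, up to $\doteq$, if they are
disjoint and do not end on a common marked circle.
\item If $\alpha\in B$ and $w$ lists its letters in any order, then
$\alpha\doteq[w;t(\alpha)]$. Indeed, moving a $\rho$-invariant family of copies
onto $a_{ij}$ has $s=0$.
\end{itemize}
For words $u,u'$ and $\delta\in\Z^r$, we write $u\sim u'$, respectively
$u\sim u'\{\pm\delta\}$, if
\begin{align*}
[w_1uw_2;t]&=q^*[w_1u'w_2;t],\quad\text{respectively}\\
[w_1uw_2;t]&=q^*[w_1u'w_2;t+\delta]+q^*[w_1u'w_2;t-\delta],
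\end{align*}
whenever the left side is defined.

\begin{lemma}\label{lem.rel}
Let $\{i,j,k\}=\{1,2,3\}$. In any face,
\begin{align}
a_{ik}\,a_{ik}&\sim a_{ii}
   &&\text{if $b_i$ is a cuff and $b_k$ is marked,}\label{R0}\\
a_{ij}\,\ell_i&\sim a_{ij}\{\pm2e_i\}
   &&\text{if $b_i$ is a cuff,}\label{R1}\\
a_{jk}\,a_{ii}&\sim a_{ij}\,a_{ik}\{\pm(e_j+e_k-e_i)\}
   &&\text{if the face has type 3,}\label{R2}\\
a_{13}\,a_{23},\ \ a_{23}\,a_{13}&\sim a_{12}\{\pm(e_1-e_2)\}
   &&\text{if $b_3$ is marked.}\label{R3}
\end{align}
\end{lemma}

\begin{proof}
In each case we apply one skein relation to two adjacent layers, and then use
Lemma~\ref{lem.slide}(b).

For \eqref{R0}, move the two seams slightly to opposite sides and apply (C) at
$b_k$. The short join gives an arc that can be shrunk towards $b_i$ within its
layer. A curve parallel to $b_i$ then misses this arc, so the term is $0$. The
long join gives a $\rho$-invariant arc around $b_k$, which slides to $a_{ii}$
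with $s=0$.

In the other three cases $\rho$ exchanges the two resolutions. Since $\rho$
changes $s$ to $-s$, it suffices to follow one of them. In \eqref{R1}, a
smoothing of the single crossing is $a_{ij}$ with one end dragged once around
$b_i$, so $s=\pm2e_i$.

For \eqref{R2} we may take $i=1$. One smoothing of the single crossing consists
of two arcs. The first lies in $H$ and runs from the midpoint of the side on
$b_1$ to the end of $a_{23}$ on $b_2$. It slides to $a_{12}$ with
$s=\frac12e_1-e_2$. The second is the mirror image of the arc in $H$ from the
same midpoint to the end of $a_{23}$ on $b_3$. It slides to $a_{13}$ with
$s=-(-\frac12e_1+e_3)$. The total is $e_1-e_2-e_3$.

For \eqref{R3}, apply (C) at $b_3$. Joining along the side of $H$ gives an arc
in $H$ from the end of $a_{13}$ on $b_1$ to the end of $a_{23}$ on $b_2$. It
slides to $a_{12}$ with $s=e_1-e_2$.
\end{proof}

\subsection{Modified coordinates}
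Call the following seams \textbf{plain}: all three in a face of type 3;
$a_{12}$ and $a_{23}$ in a face of type 2; $a_{12}$ and $a_{13}$ in a face of
type 1. Distinct plain letters are disjoint and share no marked circle, so
they can be reordered freely.

For $\alpha\in B$, form a word $w(\alpha)$ by listing its letters and, in
faces of types 1 and 2, replacing each $a_{ii}$ by $a_{i3}a_{i3}$. By
\eqref{R0}, $\alpha\doteq[w(\alpha);t(\alpha)]$. A letter $\xi$ of $w(\alpha)$
that is not plain appears in the following table, and is called
\textbf{split}.
\[
\begin{array}{c|c|c|c}
\text{face}&\text{split letter }\xi&\text{partner }\xi'&\delta(\xi)\\ \hline
\text{any}&\ell_i&\text{a plain seam ending on }b_i&2e_i\\
\text{type 3}&a_{ii}&a_{jk}&e_j+e_k-e_i\\
\text{type 2}&a_{13}&a_{23}&e_1-e_2\\
\text{type 1}&a_{23}&a_{13}&e_1
\end{array}
\]
Each partner is plain, and \eqref{R1}--\eqref{R3} say that
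\begin{equation}\label{eq.split}
\xi'\xi\sim(\text{a word in plain letters})\{\pm\delta(\xi)\}.
\end{equation}
If the two cuffs of a face of type 2 lie on the same annulus, then
$\Sigma=\Sigma_{1,1}$, and only $a_{12}$ and loops occur in simple diagrams. In
that case we discard the other letters.

Summing over the split letters of $w(\alpha)$, with multiplicity, define
\[ \nu(\alpha)=\Big(n(\alpha),\ t(\alpha)+\sum_\xi\delta(\xi)\Big)\in\Z^{2r}. \]

\begin{lemma}\label{lem.inj}
The pair $(\eps,\nu)$ is injective on $B$. If $(g,m)\ne(0,4)$, then $\nu$ is
injective.
\end{lemma}

\begin{proof}
The vectors $\eps$ and $n$ determine the arcs in the faces, and hence their
contribution to $\sum\delta(\xi)$. So $(\eps,\nu)$ determines each $t_c+2l_c$.
It determines $t_c$ and $l_c$ separately, because $n_c$ tells us that one of
them is zero. Now apply Lemma~\ref{lem.DT}(a).

Let $(g,m)\neq(0,4)$. We recover $\eps$ from $\nu$. In a face of type 2, the
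number of ends on $b_3$ is determined by parity. So $n$ determines the arcs in
all faces of types 2 and 3. Consider a face of type 1 with its cuff on $A_c$.
The face across $A_c$ has type 2 or 3. Parity leaves two choices for the
numbers of ends on $b_2$ and $b_3$, and they differ on both circles. If
$n_c>0$, these numbers are the multiplicities of $a_{12}$ and $a_{13}$, the
face has no split letter, and by \eqref{eq.parity} the two choices give $t_c$
different parities. If $n_c=0$, the choices differ by the letter $a_{23}$, for
which $\delta=e_1$. In both cases the parity of the $c$-th twist entry of $\nu$
distinguishes them.
\end{proof}

\subsection{Plain diagrams}
Call $\alpha\in B$ \textbf{plain} if $w(\alpha)$ has no split letter. Then
$\nu(\alpha)=(n(\alpha),t(\alpha))$.

\begin{proposition}\label{prop.plain}
(a) If $w$ is a matched word in plain letters with $n_c$ ends on each cuff of
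$A_c$, then $[w;t]\doteq\gamma$ for a plain diagram $\gamma$ with
$\nu(\gamma)=(n,t)$.

(b) If $\alpha$ and $\beta$ are plain, then
$\alpha\beta=q^{\frac12\la\nu(\alpha),\nu(\beta)\ra}\gamma$ for a plain
diagram $\gamma$ with $\nu(\gamma)=\nu(\alpha)+\nu(\beta)$.
\end{proposition}

\begin{proof}
(a) Reorder $w$, and use \eqref{R0} to replace pairs of equal seams ending on
a marked circle by return arcs, until at most one end is left on each marked
circle. The letters now present in a face are among
$\{a_{12},a_{23},a_{13}\}$, $\{a_{12},a_{23},a_{22}\}$ or
$\{a_{12},a_{13},a_{11}\}$, according to its type. Each of these sets consists
of disjoint arcs. Spread the copies out symmetrically and choose a filling
without crossings, as in Lemma~\ref{lem.slide}(a). By Lemma~\ref{lem.DT}(b) the
result is a plain diagram with coordinates $(n,t)$.

(b) By (a), $\alpha\beta=q^{k/2}\gamma$ for some integer $k=k(\alpha,\beta)$,
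with $\gamma$ as stated. Applying $\omega$ gives $\beta\alpha=q^{-k/2}\gamma$,
so $\alpha\beta=q^k\beta\alpha$. Also $\alpha^2\doteq\alpha_2$ for a plain
diagram $\alpha_2$ with $\nu(\alpha_2)=2\nu(\alpha)$, and therefore
$k(\alpha_2,\beta)=2k(\alpha,\beta)$. So it is enough to compute $k$ with
$\alpha_2$ in place of $\alpha$. We may thus assume that $\alpha$ has an even
number of copies of each seam and no ends on marked circles.

Put half of these copies on each side of the copies that belong to $\beta$.
Then $\alpha$ and $\beta$ are both in symmetric position and are disjoint in
the faces. All crossings lie in the annuli, where only the monotone smoothings
survive. Let $x(y)$ and $x'(y)$ be lifts to $\Real$ of a strand of $\alpha$ and
a strand of $\beta$ in $A_c$. By (A), a crossing between them contributes $q$
or $q^{-1}$ according as $x-x'$ increases or decreases through $2\Z$. Together
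the two strands contribute the exponent
\[ \Big\lfloor\frac{x(1)-x'(1)}2\Big\rfloor
  -\Big\lfloor\frac{x(0)-x'(0)}2\Big\rfloor . \]
Write $\lfloor u/2\rfloor=u/2-1/2+f(u)$. The function $f$ is odd and
$2$-periodic on $\Real\setminus2\Z$. On each cuff, the ends of $\alpha$ and the
ends of $\beta$ are both invariant under $x\mapsto-x$. So the $f$-terms cancel
in the sum over all pairs of strands. What is left is
$\frac12\big(t_c(\alpha)n_c(\beta)-n_c(\alpha)t_c(\beta)\big)$. Now sum over
$c$.
\end{proof}

\subsection{Clearing denominators}
There is a matched word $w_0$ that consists of plain letters and contains every
one of them. Indeed, take $n_c=2(r+c)$. In a face of type 3 these even numbers
satisfy the strict triangle inequalities, so each seam has positive
multiplicity. In a face of type 2, with $n'$ ends on $b_1$ and $n''$ on $b_2$,
take $n'$ copies of $a_{12}$ and $n''-n'$ copies of $a_{23}$. Our labeling gives
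$n''>n'$, except on $\Sigma_{1,1}$, where $a_{23}$ was discarded. In a face of
type 1, take equally many copies of $a_{12}$ and $a_{13}$. Choose any filling,
and let $z\doteq[w_0;t_0]$ be the resulting plain diagram.

\begin{proposition}\label{prop.clear}
Let $\alpha\in B$, and let $\xi_1,\dots,\xi_N$ be the split letters of
$w(\alpha)$. Then
\[ z^N\alpha=\sum_{\sigma\in\{\pm1\}^N}q^*\gamma_\sigma,\qquad
\nu(\gamma_\sigma)=N\nu(z)+\Big(n(\alpha),\ t(\alpha)
   +\sum_i\sigma_i\delta(\xi_i)\Big), \]
where the $\gamma_\sigma$ are plain diagrams.
\end{proposition}

\begin{proof}
We have $z^N\alpha\doteq[w_0^Nw(\alpha);Nt_0+t(\alpha)]$. All letters above
the highest split letter are plain, and its partner is among them. Move the
partner down next to it and apply \eqref{eq.split}. Repeat this $N$ times.
There are enough partners, because $w_0^N$ contains each plain letter at least
$N$ times. Finish with Proposition~\ref{prop.plain}(a).
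\end{proof}

\section{Degenerations and quantum tori}\label{sec.main}

We state the main results in full and deduce them from Section~\ref{sec.calc}.

\subsection{Degrees and filtrations}
Call a homomorphism $d\colon\Z^{2r}\to\Z^h$ \textbf{admissible} if
$d(0,\delta(\xi))>0$ for every split letter $\xi$. An example with $h=1$ is
\begin{equation}\label{eq.d}
d(n,t)=\sum_{c=1}^r(3r-c)\,t_c,
\end{equation}
since these weights are positive, decreasing, and satisfy the strict triangle
inequalities. Fix an admissible $d$. Define the \textbf{degree} of $Y^{(n,t)}$
to be $(|n|,d(n,t))$, and the degree of $\alpha\in B$ to be that of
$Y^{\nu(\alpha)}$. For $\bk\in\N\times\Z^h$, let $E_\bk\subset\Sk$ be spanned
by the $\alpha\in B$ of degree at most $\bk$. In $\RY$ we define $F$ and $E$ in
the same way, giving the variables $v$ degree $0$. Put $\Lambda=\nu(B)$.

\subsection{Main results}

\begin{theorem}\label{thm.main}
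Let $r\ge1$ and $(g,m)\ne(0,4)$, and let $\Sk=\Sk(\Sigma_{g,m};\cR)$.

(a) There is an algebra embedding $\phi\colon\Gr^F\Sk\to\T(J;\cR)$ such that,
for $\alpha\in B$,
\begin{equation}\label{eq.lead}
\phi(\alpha)=Y^{\nu(\alpha)}+(\text{terms of lower degree}).
\end{equation}
In particular $\Sk$ is a domain.

(b) The map $\nu$ is a bijection from $B$ onto a submonoid $\Lambda$ of
$\Z^{2r}$. If $\alpha,\beta,\gamma\in B$ and
$\nu(\gamma)=\nu(\alpha)+\nu(\beta)$, then in $\Sk$
\begin{equation}\label{eq.product}
\alpha\beta=q^{\frac12\la\nu(\alpha),\nu(\beta)\ra}\gamma
 +(\text{terms of lower degree}).
\end{equation}

(c) $E$ is an algebra filtration, and $\Gr^E\Sk\cong\T(J,\Lambda;\cR)$.

(d) $\Sk$ is orderly finitely generated. It is Noetherian if $\cR$ is.

(e) $\Sk$ has Gelfand--Kirillov dimension $2r$.
\end{theorem}

\begin{theorem}\label{thm.RY}
Let $r\ge1$. Then $\Gr^F\RY$ embeds into $\T(J;\cR')$. The filtration $E$ of
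$\RY$ respects products, and $\Gr^E\RY$ is isomorphic to the $\cR$-span of the
monomials $v^{j/2}Y^{\nu(\alpha)}$ with $\alpha\in B$ and
$j\equiv\eps(\alpha)$. The algebra $\RY$ is an orderly finitely generated
domain, is Noetherian if $\cR$ is, and has Gelfand--Kirillov dimension $2r+m$.
\end{theorem}

Theorems \ref{thm.1} and \ref{thm.2} follow by choosing $d$ as in
\eqref{eq.d}. The finiteness assertions were proved in
Proposition~\ref{prop.noeth}. In the rest of the section we allow
$(g,m)=(0,4)$ unless we say otherwise.

\subsection{Definition of $\phi$}
First let $\cR=\Z_q$. By Proposition~\ref{prop.plain}, the plain diagrams span
a subalgebra $M\subset G$, they commute up to powers of $q$, and
$\iota(\gamma)=Y^{\nu(\gamma)}$ defines an algebra homomorphism
$M\to\T(J;\Z_q)$. By Proposition~\ref{prop.clear}, Lemma~\ref{lem.extend}
applies. It gives an algebra homomorphism $\phi\colon G\to\T(J;\Z_q)$ with
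\begin{equation}\label{eq.phi}
\phi(\alpha)=\sum_{\sigma\in\{\pm1\}^N}q^*\,
Y^{(n(\alpha),\ t(\alpha)+\sum_i\sigma_i\delta(\xi_i))}.
\end{equation}
Since $d$ is admissible, the term with all $\sigma_i=1$ has higher degree than
all the others. It is $q^*Y^{\nu(\alpha)}$. The map $\omega\phi\omega$ is
another algebra homomorphism extending $\iota$, so it equals $\phi$. Hence
$\phi(\alpha)$ is fixed by $\omega$, and this coefficient $q^*$ is $1$.

This proves \eqref{eq.lead} over $\Z_q$. Tensoring with $\cR$ gives $\phi$ and
\eqref{eq.lead} over every ground ring.

\subsection{Injectivity and products}
Consider a non-zero combination $\sum\lambda_\gamma\gamma\in G$ of diagrams
with distinct $\nu(\gamma)$. By \eqref{eq.lead}, the part of highest degree of
its image is
\begin{equation}\label{eq.top}
\sum_{\gamma\text{ of highest degree}}\lambda_\gamma Y^{\nu(\gamma)}\ne0 .
\end{equation}
If $(g,m)\neq(0,4)$, then Lemma~\ref{lem.inj} shows that $\phi$ is injective.
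So $G$ is a domain, and therefore so is $\Sk$. This proves
Theorem~\ref{thm.main}(a).

Now expand $\alpha\beta=\sum\lambda_\gamma\gamma$ in $G$. Every $\gamma$ that
occurs has $\eps(\gamma)=\eps(\alpha)+\eps(\beta)$, so the $\nu(\gamma)$ are
distinct by Lemma~\ref{lem.inj}. The part of highest degree of
$\phi(\alpha)\phi(\beta)$ is the single term
$q^{\frac12\la\nu(\alpha),\nu(\beta)\ra}Y^{\nu(\alpha)+\nu(\beta)}$. Compare
this with \eqref{eq.top}. We find that exactly one $\gamma$ has highest degree,
that it satisfies
\begin{equation}\label{eq.sum}
\eps(\gamma)=\eps(\alpha)+\eps(\beta),\qquad
\nu(\gamma)=\nu(\alpha)+\nu(\beta),
\end{equation}
and that its coefficient is the one in \eqref{eq.product}. The terms lost in
passing from $\Sk$ to $G$ have smaller $|n|$, and hence lower degree. So
\eqref{eq.product} holds in $\Sk$, with $\gamma$ determined by
\eqref{eq.sum}. This proves (b). It also proves (c), the isomorphism being
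$\alpha\mapsto Y^{\nu(\alpha)}$.

For $\RY$, apply the above over $\cR'$ and restrict to the span of
\eqref{eq.RYbasis}. The leading monomials $v^{j/2}Y^{\nu(\alpha)}$ of these
basis elements are distinct, because $j$ determines $\eps(\alpha)$. So $\phi$
is injective on $\Gr^F\RY$, and $\RY$ is a domain. Formula \eqref{eq.product}
gives the description of $\Gr^E\RY$.

\subsection{Gelfand--Kirillov dimension}
By definition we may replace $\cR$ by its field of fractions. The dimension is
the supremum, over finite-dimensional subspaces $V\ni1$, of
$\limsup_k\log\dim V^k/\log k$.

By Lemma~\ref{lem.DT}, a simple diagram is determined by $\eps$, $n$ and
$t+2l$, and only $O(k^{2r})$ simple diagrams have length $O(k)$. So
$\dim W_k=O(k^{2r})$ for the filtration of Proposition~\ref{prop.noeth}. Any
$V$ lies in some $W_j$, and then $V^k\subset W_{jk}$. Thus the dimension of
$\Sk$ is at most $2r$. Since $\RY\subset\Sk\otimes\cR'$, the dimension of $\RY$
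is at most $2r+m$.

For the reverse inequalities, take the $r$ curves $c\in\cC$ and, for each $c$,
a simple diagram without ends that meets $c$ twice and misses the other curves
of $\cC$. The vectors $\nu$ of these $2r$ diagrams are linearly independent. By
\eqref{eq.product}, their ordered monomials have distinct leading terms. So
these monomials are linearly independent, over $\cR$ in $\Sk$ and over
$\cR[v^{\pm1}]$ in $\RY$. This gives the lower bounds $2r$ and $2r+m$, and
completes the proofs of Theorems \ref{thm.main} and \ref{thm.RY}. \qed

\begin{remark}
If $(g,m)\ne(0,4)$, the square roots $v^{1/2}$ can be removed from
Theorem~\ref{thm.RY}. By \eqref{eq.sum}, the map
$\nu(\alpha)\mapsto\eps(\alpha)$ extends to the free abelian group generated by
$\Lambda$. It therefore lifts to a homomorphism $\kappa$ into $\Z^\cM$. By
Proposition~\ref{prop.clear}, each exponent $\mu$ in $\phi(\alpha)$ lies in
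this group and has $\kappa(\mu)\equiv\eps(\alpha)$. Composing $\phi$ with
$Y^\mu\mapsto v^{\kappa(\mu)/2}Y^\mu$ embeds $\Gr^F\RY$ into
$\T(J;\cR[v^{\pm1}])$, and identifies $\Gr^E\RY$ with
$\T(J,\Lambda;\cR[v^{\pm1}])$.
\end{remark}

\appendix
\section{Comparison with the coordinates of Bloomquist, Karuo and L\^e}
\label{sec.app}

We check that Theorem~\ref{thm.main} contains \cite[Theorem 9.1]{BKL}, with the
matrix, the coordinates and the filtration specified there. Only definitions
are taken from that paper.

\subsection{The matrix}
Let $\Gamma$ be a dual graph of $\cC$. Choose the identifications of
Subsection~\ref{ss.faces} so that, in each face, $\Gamma$ lies in the hexagon
$\rho(H)$ and ends at the midpoints of its sides on the $b_i$, and so that $x$
is constant along $\Gamma$ in each annulus. Condition (N1) of
\cite[\S9.2]{BKL} is then our rule for labeling faces of type 2.

Within a face write $n_i=e_i\cdot n$. Define a linear map $L$ by letting $Ln$
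be the sum, over all faces, of
\[
\half\sum_{i\bmod3}(n_{i+1}-n_{i-1})e_i,\qquad
\half n_1e_1+\half(n_2-2n_1)e_2,\qquad \half n_1e_1,
\]
for types 3, 2 and 1 respectively. Then $Ln\cdot n'-n\cdot Ln'$ is the sum of
$n_{i+1}n_i'-n_in_{i+1}'$ over all faces and all pairs of cuffs
$(b_i,b_{i+1})$. This is the form of the matrix $\mathsf Q$ of
\cite[\S9.1]{BKL}. Hence
\begin{equation}\label{eq.form}
\la(n,\bar t+Ln),(n',\bar t'+Ln')\ra
=\la(n,\bar t),(n',\bar t')\ra_{\tilde{\mathsf Q}},\qquad
\tilde{\mathsf Q}=\begin{pmatrix}\mathsf Q&-\mathrm{Id}\\
\mathrm{Id}&0\end{pmatrix}.
\end{equation}

\subsection{The coordinates}
The standard arcs of \cite[\S7]{BKL} are the seams, and the arcs $a_{ii}$ drawn
along $a_{i,i+1}$ and around $b_{i+1}$. Gather their ends at the midpoints of
the sides of $H$. The modified twist vector $\bar t$ of a diagram is then its
total displacement in the annuli, plus a correction for each arc or loop. These
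corrections are prescribed in \cite[Propositions 7.4--7.6]{BKL} and are listed
in the last column below. The other columns give the slide $s$ to symmetric
position, the contribution to $\sum\delta(\xi)$, and the contribution to $Ln$.
The remaining arcs in a face of type 3 are obtained by cyclic permutation.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c|c}
\text{type}&\text{letter}&s&\sum\delta&Ln&\text{correction}\\ \hline
\text{any}&\ell_i&0&2e_i&0&2e_i\\
\text{any}&a_{12}&\half(e_1-e_2)&0&\half(e_1-e_2)&0\\
3&a_{11}&e_1&e_2+e_3-e_1&e_3-e_2&2e_2\\
2&a_{23}&\half e_2&0&\half e_2&0\\
2&a_{22}&e_2&0&e_2&0\\
2&a_{13}&-\half e_1&e_1-e_2&\half e_1-e_2&0\\
2&a_{11}&e_1&2e_1-2e_2&e_1-2e_2&2e_1\\
1&a_{13}&-\half e_1&0&\half e_1&-e_1\\
1&a_{11}&e_1&0&e_1&0\\
1&a_{23}&0&e_1&0&e_1
\end{array}
\]
In every row the correction equals $s+\sum\delta-Ln$. Therefore
$\nu(\alpha)=(n,\bar t+Ln)$, where $(n,\bar t)\in\Z^{2r}$ are the coordinates
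of $\alpha$ in \cite{BKL}. The other exponents in \eqref{eq.phi} differ from
$\nu(\alpha)$ by even twist vectors. So, by \eqref{eq.form}, the substitution
$Y^{(n,t)}\mapsto Y^{(n,t-Ln)}$ embeds the image of $\phi$ into
$\T(\tilde{\mathsf Q};\cR)$. It carries $\Lambda$ to the monoid of
\cite{BKL}.

\subsection{The filtration}
The degree used in \cite[\S9.2]{BKL} is $(|n|,d_0(\bar t))$, where
$d_0(\bar t)=(|\bar t|,\bar t_1,\dots,\bar t_{\bar m})$ and $\bar m$ is the
number of faces of type 2. The curves are numbered there so that the cuff $b_1$
of each such face lies on one of the first $\bar m$ annuli. We have
$|\delta(\xi)|>0$ for every split letter except $a_{13}$ in a face of type 2.
For that letter $|\delta(\xi)|=0$, and the first non-zero entry of
$d_0(e_1-e_2)$ is $1$. So $d(n,t)=d_0(2t-2Ln)$ is admissible, and it orders
monomials as \cite{BKL} does. With this $d$, parts (a)--(e) of
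Theorem~\ref{thm.main} become parts (a)--(e) of \cite[Theorem 9.1]{BKL}.

\end{document}
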